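\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}

\title[The Poisson threshold for a random surface]{The Poisson threshold for the length spectrum\\ and the systole of a random surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a surface glued at random from $2N$ ideal hyperbolic triangles and count its closed geodesics according to their words of left and right turns. We prove that the counts of all geodesics of length at most $\Lambda$ are jointly within total variation distance $e^{\Lambda}N^{-1+o(1)}$ of independent Poisson variables, and that the distance tends to $1$ once $\Lambda\geq\log N+2\log\log N+2$. The threshold for Poisson approximation is therefore $(1+o(1))\log N$. The range known before was $o(\log\log N)$.

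We also show that the geodesics below the threshold survive compactification with almost the same lengths. Finally, the expected systole, before and after compactification, converges to its limit at the rate $N^{-1+o(1)}$, and this exponent cannot be improved in both settings at once.
\end{abstract}

\maketitle

\section{Introduction}

One way to make sense of a typical hyperbolic surface is to sample moduli space with the Weil--Petersson measure. Another, due to Brooks and Makover \cite{BM}, is to pair the sides of $2N$ ideal triangles uniformly at random and glue them without shear. This gives an oriented surface $S_O$ with cusps. Filling in the cusps and uniformizing gives a closed surface $S_C$, typically of genus close to $N/2$. In both models the bottom of the length spectrum has a Poisson limit \cite{Pet,MP}. In this article we determine, for the second model, how far up the spectrum this description is valid.

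A closed geodesic on $S_O$ turns left or right in each triangle it crosses, and so spells a word $w$ in
\[
L=\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Its length is $\ell(w)=2\cosh^{-1}(\tr(w)/2)$. The word is defined up to cyclic permutation, and up to reading it backwards with $L$ and $R$ exchanged. We call the resulting class $[w]$ the \emph{type} of the geodesic. For $w$ containing both letters, let $Z_{N,w}$ be the number of primitive unoriented closed geodesics of type $[w]$ on $S_O$. Let $Z_w$ be independent Poisson variables, one for each type, with means
\[
\lambda_w=\frac{|[w]|}{2|w|}.
\]

Petri \cite{Pet} proved that any fixed finite set of the $Z_{N,w}$ converges in distribution to the corresponding $Z_w$. His main theorem says that the expected systoles $\sys_O$ of $S_O$ and $\sys_C$ of $S_C$ both converge to
\[
\mathfrak m=\EE\bigl[\min\{\ell(w): Z_w>0\}\bigr]=2.4843\ldots
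\]
(Our conventions for the systole are in Section \ref{sec_sys}.) We first make this quantitative.

\begin{thmA}
For every $\delta>0$,
\[
\EE[\sys_O]=\mathfrak m+O_\delta(N^{-1+\delta})\quad\text{and}\quad \EE[\sys_C]=\mathfrak m+O_\delta(N^{-1+\delta}).
\]
Moreover, there is $c>0$ such that $\EE[\sys_O]-\EE[\sys_C]\geq c/N$ for all large $N$.
\end{thmA}

Theorem A will follow from a statement about the whole spectrum. Write $\mathbf Z_{N,\Lambda}=(Z_{N,w})_{\ell(w)\leq\Lambda}$ and $\mathbf Z_\Lambda=(Z_w)_{\ell(w)\leq\Lambda}$. The strongest earlier result we know of is due to Petri and Th\"ale \cite{PT}. For a set $W$ of types with at most $m$ letters, they bound the total variation distance to the Poisson limit by $18|W|^3(6m)^{3m+4}/N$. This gives Poisson approximation for $\Lambda=o(\log\log N)$. Our main result identifies the correct range.

\begin{thmB}
For every $\delta>0$ there is a constant $C_\delta$ such that, for all $N$ and $\Lambda$,
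\[
\dtv(\mathbf Z_{N,\Lambda},\mathbf Z_\Lambda)\leq C_\delta\, e^{\Lambda}N^{-1+\delta}.
\]
If instead $\Lambda\geq \log N+2\log\log N+2$, then $\dtv(\mathbf Z_{N,\Lambda},\mathbf Z_\Lambda)\to1$ as $N\to\infty$.
\end{thmB}

So for $\Lambda=c\log N$ the distance tends to $0$ if $c<1$ and to $1$ if $c>1$. The approximation passes to the closed surface in the same range.

\begin{thmC}
Fix $\varepsilon\in(0,1)$ and let $\Lambda\leq(1-\varepsilon)\log N$. The following holds with probability tending to $1$. The surface $S_C$ is hyperbolic, and straightening in $S_C$ defines an injection $\gamma\mapsto\bar\gamma$ from the primitive closed geodesics of length at most $\Lambda$ on $S_O$ to the primitive closed geodesics on $S_C$. It satisfies
\[
(1-N^{-\varepsilon/2})\,\ell(\gamma)\leq\ell(\bar\gamma)\leq\ell(\gamma),
\]
and its image contains all those of length at most $(1-N^{-\varepsilon/2})\Lambda$.
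\end{thmC}

Theorem B has a counterpart for random $d$-regular graphs on $n$ vertices. There the numbers of cycles of fixed lengths are asymptotically Poisson \cite{Bol}. McKay, Wormald and Wysocka \cite{MWW} used switchings to reach cycles of length about $\frac12\log_{d-1}n$, where cycles begin to overlap. Johnson \cite{Joh} combined switchings with Stein's method and reached about $\frac23\log_{d-1}n$. We face two further difficulties. We keep track of up to $N^{1-\varepsilon}$ separate counts, and a geodesic of length $\Lambda$ may cross about $e^{\Lambda/2}$ triangles.

Our approach is as follows. A switching shows that planting one geodesic changes the law $\mu$ of the counts by at most $e^\Lambda N^{-1+o(1)}$. This is too large to be summed over all types. We therefore iterate the switching, in the manner of the Kirkwood--Salsburg equations of statistical mechanics, and express the change as an explicit operator applied to $\mu$, up to an arbitrarily small power of $N$. The form of this operator gives a bound in Hellinger distance, and the squares of these bounds can be summed by the Poincar\'e inequality for the Poisson law. The idea of deducing Poisson approximation from a functional inequality and a discrete score function is taken from Kontoyiannis, Harremo\"es and Johnson \cite{KHJ}. Counting collisions along a walk goes back to Broder and Shamir \cite{BS}, and our comparison of $S_O$ with $S_C$ is a quantitative version of the argument of Brooks \cite{Bro}.

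We add three remarks on what is not proved here.
\begin{itemize}
\item[-] Theorem B locates the threshold to first order only.
\item[-] Its second part concerns counts by type. Counts by length alone may remain Poisson for longer.
\item[-] We do not treat the Riemannian model of \cite{Pet}.
\end{itemize}

The article is organized as follows. Section \ref{sec_model} describes the model. Section \ref{sec_cusps} treats the cusps and proves Theorem C. Section \ref{sec_reg} shows that short geodesics have a simple combinatorial shape, and Section \ref{sec_cond} contains the switching argument. Theorems B and A are proved in Sections \ref{sec_spec} and \ref{sec_sys}.

\section{The model}\label{sec_model}

We fix $\varepsilon\in(0,1)$, let $N$ be large, and put
\[
n=6N,\qquad 3\leq T\leq N^{(1-\varepsilon)/2},\qquad \rho=T^2/N\leq N^{-\varepsilon},\qquad r_0=\lceil 3/\varepsilon\rceil .
\]
We write $a\lesssim b$, or $a=\tO(b)$, if $|a|\leq C_\delta N^\delta b$ for every $\delta>0$. Implied constants, and quantities called bounded, may depend on $\varepsilon$ and on fixed auxiliary parameters. They are uniform in everything else.

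\subsection{Gluings and walks}

The graph dual to the triangulation has $2N$ vertices and $n$ half-edges. Let $\sigma$ be the permutation of order $3$ such that a left turn entering a vertex through $x$ leaves through $\sigma x$. A \emph{corner} is a pair of half-edges at one vertex. The random gluing $G$ is a uniform perfect matching of the half-edges.

A \emph{partial gluing} $H$ is a set of disjoint pairs of half-edges. We view it as a graph, and its \emph{rank} is its first Betti number. We write $\PP[\,\cdot\mid H]$ for probability conditional on $H\subset G$.

A half-edge $x$ and a word $u=u_1\cdots u_k$ determine a \emph{walk} $(x,u)$. Set $x_1=x$, let $y_i=\sigma x_i$ if $u_i=L$ and $y_i=\sigma^{-1}x_i$ if $u_i=R$, and let $x_{i+1}$ be the partner of $y_i$. Position $i$ visits the vertex $v_i$ of $x_i$, uses the corner $\{x_i,y_i\}$, and is followed by the edge $e_i=\{y_i,x_{i+1}\}$. The walk \emph{ends in} $x_{k+1}$ and is \emph{closed} if $x_{k+1}=x_1$.

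Closed walks are counted up to starting point and direction. A closed walk is \emph{primitive} if it is not a repetition of a shorter one, and is a \emph{circuit} if it visits no vertex twice. We use the standard dictionary \cite{BM,Pet}. Primitive closed geodesics on $S_O$ correspond to primitive closed walks whose word contains both letters. Cusps correspond to \emph{faces}, which are the primitive closed walks with a word $L^d$; the number $d$ is the width of the cusp.

A primitive closed walk with $k$ positions has $2k$ distinct parametrizations, and all words in $[w]$ occur equally often among those of a walk of type $[w]$. Hence
\begin{equation}\label{eq_root}
Z_{N,w}=\lambda_w\cdot\bigl|\{x:(x,w)\text{ is closed and primitive}\}\bigr| .
\end{equation}
The same formula counts any subfamily of the primitive closed walks.

\subsection{Counting words}

Let $W_T$ be the set of types with $3\leq\tr(w)\leq T$. We write $w$ for both a type and a representative. A \emph{run} of $w$ is a maximal cyclic block of equal letters. A pair of distinct positions is \emph{inner} if both lie in the same run and neither is its first or last position. Let $\beta(w)$ be the number of pairs that are not inner. Estimates of the following kind appear in \cite{PW}.

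\begin{lem}\label{lem_words}
Every $w\in W_T$ has at most $T$ letters and $O(\log T)$ runs, and satisfies $1\lesssim\lambda_w\leq1$ and $|w|-1\leq\beta(w)\lesssim T$. Moreover $\sum_{w\in W_T}\beta(w)\lesssim T^2$.
\end{lem}

\begin{proof}
Inserting a letter in a word that contains both letters increases the trace by a positive integer. So $\tr(w)\geq|w|+1$, and if $w$ has $m$ runs then $\tr(w)\geq\tr((LR)^{m/2})\geq2^{m/2}$. Also $|w|/m\leq|[w]|\leq2|w|$.

A word is determined by its matrix. Given the diagonal, the determinant fixes the product of the other two entries. By the divisor bound, for $t\leq9T$ there are $\tO(t^2)$ words with trace in $[3,t]$.

If a word $X$ begins and ends with $R$, its lower left entry $r$ is its largest entry. Therefore
\begin{equation}\label{eq_trace}
\tr(L^aX)=\tr(X)+ar\geq ar\geq\tfrac a3\tr(LX).
\end{equation}
The same holds with the letters exchanged. So shrinking two runs of lengths $a$ and $b$ to single letters divides the trace by at least $ab/9$. It follows that $ab\leq3T$, and that there are $\tO((T/ab)^2)$ types in $W_T$ with two marked runs of these lengths. If $a_1,\dots,a_m$ are the run lengths of $w$, then
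\[
|w|-1\leq\sum_{i<j}a_ia_j\leq\beta(w)\leq\sum_{i<j}a_ia_j+2|w|.
\]
Hence $\beta(w)\lesssim T$ and $\sum_w\beta(w)\lesssim\sum_{a,b\leq T}ab\,(T/ab)^2\lesssim T^2$.
\end{proof}

\subsection{Collisions}

We will expose $G$ one edge at a time. An edge that was not known before is \emph{fresh}. It is a \emph{collision} if it ends at a vertex already seen. Only collisions increase the rank. If $O(k)$ vertices are involved in total, with $k=O(T)$, then each fresh edge is a collision with conditional probability $O(k/N)$. So for fixed $r$,
\begin{equation}\label{eq_coll}
\PP[\text{at least $r$ collisions}]=O\bigl((k^2/N)^r\bigr)=O(\rho^r).
\end{equation}
For $r=r_0$ this is $O(N^{-3})$.

\begin{lem}\label{lem_close}
Let $H$ have $O(T)$ edges, let $u$ have $k=O(T)$ letters, and let $x,y$ be half-edges. Let $E$ be the event that $(x,u)$ ends in $y$ and traverses some edge outside $H$ exactly once. Then $\PP[E\mid H]=O(1/N)$.

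More generally, let $v'_1,\dots,v'_k$ be the vertices of the walk with word $u$ that ends in $y$. Let $\mathcal P$ be a property of sequences of vertices, and let $B$ be the event that $(v_1,\dots,v_i,v'_{i+1},\dots,v'_k)$ has $\mathcal P$ for some $1\leq i\leq k$. Then
\[
\PP[E\text{ and }(v_1,\dots,v_k)\text{ has }\mathcal P\mid H]=O\bigl((\PP[B\mid H]+N^{-2})/N\bigr).
\]
\end{lem}

\begin{proof}
Primes refer to the walk that ends in $y$. For given $i$, expose $e_1,\dots,e_{i-1}$ forwards from $x$ and $e'_k,\dots,e'_{i+1}$ backwards from $y$. Let $D_i$ be the event that $y_i$ and $x'_{i+1}$ are distinct and still unmatched, and that each of $e_1,\dots,e_{i-1}$ lies in $H$ or occurs at least twice in this list of exposed edges.

Suppose $E$ holds and $e_i$ is the first edge outside $H$ that is traversed exactly once. Then $D_i$ holds and $y_i$ is matched with $x'_{i+1}$. Given the exposure, this matching has probability at most $2/n$. The probability we want is therefore at most $\frac2n\EE[\mathbf 1_B\sum_i\mathbf 1_{D_i}\mid H]$.

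Suppose $D_i$ and $D_j$ both hold, with $i<j$. By $D_i$, the edge $e_i$ is fresh for the forward walk and differs from $e'_{i+1},\dots,e'_k$. By $D_j$ it must then recur among $e_{i+1},\dots,e_{j-1}$. So one of $e_i,\dots,e_{j-1}$ is a collision of the forward walk. Thus $\sum_i\mathbf 1_{D_i}$ is at most one more than the number of such collisions. This number is at most $k$, and it exceeds $r_0$ with probability $O(N^{-3})$.
\end{proof}

\begin{lem}\label{lem_return}
Let $u$ have $k=O(T)$ letters. The probability that $(x,u)$ ends at its initial vertex, and uses distinct corners at positions $2,\dots,k$, is $O(1/N)$.
\end{lem}

\begin{proof}
If some edge is traversed exactly once, apply Lemma \ref{lem_close}. Otherwise every vertex of the walk other than $v_1$ is visited at least twice, through different corners, and so has degree $3$ in the graph of the walk. This graph then has rank at least $(k-1)/6$. If $k>6r_0+1$, the probability is $O(N^{-3})$. If not, there is a collision within boundedly many steps, which has probability $O(1/N)$.
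\end{proof}

\section{Large cusps}\label{sec_cusps}

We say that $S_O$ has \emph{cusp length} at least $h$ if the open cusp neighbourhoods bounded by horocycles of length $h$ are embedded and disjoint. This always holds for $h=1$. For fixed $h$ it holds with probability $1-O(1/N)$ \cite{BM,Pet}. We need to let $h$ grow.

\subsection{The probability of small cusp length}

\begin{prp}\label{prp_cusp}
The probability that the cusp length is less than $T$ is $\tO(\rho)$.
\end{prp}

\begin{proof}
Suppose two of the horoballs overlap in the universal cover, and let $d\leq d'$ be the widths of their cusps. Identify the lifted triangulation with the Farey tessellation so that the centres are $\infty$ and a reduced fraction $p/q\in[0,1)$. The horoballs are $\{\operatorname{Im}z>d/T\}$ and a disc of diameter $T/(q^2d')$. Hence
\[
d'<T^2/(dq^2)\quad\text{and}\quad dq<T.
\]
Let $x$ be the half-edge given by the side $(0,\infty)$ of the triangle $(0,1,\infty)$. We take a union bound over $x$, $d$ and $p/q$, in three steps.

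\emph{Step 1: faces of length at most $T$ are circuits.} We claim that the face $(x,L^d)$ is present and repeats a vertex with probability $O(d^2/N^2)$. If it traverses some edge exactly once, use Lemma \ref{lem_close}, with $\PP[B]=O(d^2/N)$ by \eqref{eq_coll}. Otherwise all its vertices have degree $3$ and its rank is at least $\max(2,d/6)$, which has probability $O(N^{-2})$. Each face arises from $d$ choices of $x$. So the total probability is $O(\sum_{d\leq T}(n/d)\,d^2/N^2)=O(\rho)$.

We may now assume that $(x,L^d)$ is a circuit $f$. For given $x$ and $d$ this has probability $O(1/N)$.

\emph{Step 2: the path to $p/q$ has no collision.} Follow the dual path from $(0,1,\infty)$ to the first triangle with vertex $p/q$, and let $j(p/q)\leq q$ be its number of edges. It crosses exactly the Farey edges $(a/b,c/e)$ in $[0,1]$ with $a/b<p/q<c/e$. Such an edge is determined by $(b,e)$, and at most $Q^2/(be)$ fractions with denominator at most $Q$ lie strictly below it. So $\sum_{q\leq Q}\sum_p j(p/q)\lesssim Q^2$.

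Each initial part of the path is the path to a fraction with smaller denominator. We may therefore assume that the first collision, given $f$, is the last edge. The total probability of this is at most of order
\[
n\sum_{d\leq T}\frac1N\sum_{q\leq T/d}\sum_p\frac{d+j(p/q)}{N}\lesssim\sum_{d\leq T}\frac{d\,(T/d)^2}{N}\lesssim\rho .
\]

\emph{Step 3: the second face is long.} The exposed graph is now a circuit with a possibly empty tail. Its only complete face is $f$, and the corner at $p/q$ is not on $f$. We claim that the face through this corner closes within $m\leq T^2$ further fresh edges with probability $O(m/N)$.

For an unmatched half-edge $y$, let $\psi(y)$ be the unmatched half-edge reached by entering through $y$ and always turning left in the exposed graph. Then $\psi$ is a permutation. Call $y$ \emph{lonely} if $\psi(y)=y$. Initially at most one half-edge is lonely.

Follow the face to an unmatched half-edge $y$ and expose its partner $y'$. The face can close only if $y'=\psi^{-1}(y)$ or $y'$ is lonely. The permutation changes only at $\psi^{-1}(y)$ and $\psi^{-1}(y')$. If $y$ or $y'$ is lonely, the number of lonely half-edges does not increase. Otherwise it increases only if $y'=\psi^{\pm2}(y)$, and then by at most $2$. Its expectation thus stays $O(1+m/N)=O(1)$, which proves the claim.

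Taking $m=T^2/(dq^2)$, the remaining probability is at most of order
\[
n\sum_{d\leq T}\frac1N\sum_{q\leq T/d}q\cdot\frac{T^2}{dq^2N}\lesssim\rho.\qedhere
\]
\end{proof}

\subsection{Compactification}

\begin{prp}\label{prp_compare}
There are absolute constants $h_0$ and $C$, with $C/h_0^2\leq1/2$, such that the following holds. If $h\geq h_0$ and $S_O$ has cusp length at least $he^{\Lambda/2}$, then all components of $S_C$ have genus at least $2$, and the conclusion of Theorem C holds with $C/h^2$ in place of $N^{-\varepsilon/2}$.
\end{prp}

\begin{proof}
In each cusp, write the metric as $g_O=|d\zeta|^2/t^2$, where $\zeta$ is taken modulo $2\pi$ and $t=\operatorname{Im}\zeta$. The horocycle at level $t$ has length $2\pi/t$. The hyperbolic metric of the disc with coordinate $e^{i\zeta}$ is $|d\zeta|^2/\sinh^2t$.

Put $t_0=2\pi/h$, and fix a smooth function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Define
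\[
g'=e^{-2V}g_O,\qquad V=\chi(t/t_0)\log\frac{\sinh t}{t},
\]
with $V=0$ outside these cusp neighbourhoods. Then $g'$ extends to a smooth conformal metric on $S_C$. Its curvature is $-1$ except where $t_0\leq t\leq2t_0$. There it is $e^{2V}(-1+t^2V'')=-1+O(h^{-2})$. For large $h_0$ the curvature is negative, so every component has genus at least $2$.

Write the hyperbolic metric of $S_C$ as $g_C=e^{2\varphi}g'$. The curvature equation at a maximum and at a minimum of $\varphi$ gives $e^{2\varphi}=1+O(h^{-2})$.

Consider a closed geodesic of $g_O$ or $g'$ that enters a region $t>t_0$. It cannot stay in the neighbourhood bounded by the horocycle of length $he^{\Lambda/2}$. So it twice crosses an annulus of width $\Lambda/2$ on which $g'=g_O$, and is longer than $\Lambda$. Hence $g_O$ and $g'$ have the same closed geodesics of length at most $\Lambda$.

Both $g'$ and $g_C$ are negatively curved. So each has exactly one closed geodesic in each nontrivial free homotopy class, and this geodesic minimizes length. This gives the injection, the lower bound on $\ell(\bar\gamma)$, and the claim about the image. The upper bound follows from $g_C\leq g_O$, which is the Schwarz lemma.
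\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{prp_cusp}, applied with $\varepsilon/4$, the cusp length is at least $N^{1/2-\varepsilon/8}$ with probability tending to $1$. Apply Proposition \ref{prp_compare} with $h=N^{3\varepsilon/8}$.
\end{proof}

\section{Regular walks}\label{sec_reg}

In our range we cannot assume that short geodesics are circuits, because a long run may visit a triangle twice. We show that nothing worse is likely to happen.

\begin{dff}
A closed walk with type in $W_T$ is \emph{regular} if its graph has rank at most $r_0$ and any two positions that visit the same vertex form an inner pair.
\end{dff}

Regular walks are primitive. We record three further properties.
\begin{itemize}
\item[(R1)] A regular walk uses no corner twice. Indeed, two positions using the same corner are inner, so they have the same letter and the same direction. The two preceding positions then also use the same corner. Repeating this, we reach the start of the run, a contradiction. It follows that no edge is traversed twice in the same direction, and that a vertex has degree $3$ in the graph of the walk exactly when it is visited more than once.
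\item[(R2)] A regular walk is determined by its set of edges. Start at a vertex of degree $2$. At such vertices there is no choice, and at a vertex of degree $3$ the walk repeats its previous letter.
\item[(R3)] A graph of bounded rank and degree at most $3$ contains boundedly many closed walks that traverse no edge twice in the same direction. This is because its $2$-core consists of boundedly many segments. In particular it contains boundedly many regular walks.
\end{itemize}

Let $Y_w$ be the number of regular walks of type $w$ in $G$, and put $\lambda'_w=\EE[Y_w]$.

\subsection{Short geodesics are regular}

\begin{prp}\label{prp_reg}
\emph{(a)} For $w\in W_T$ we have $\lambda'_w=\lambda_w(1+O(\beta(w)/N))$. Walks that are not circuits contribute a fraction $O(|w|^2/N)$ of $\lambda'_w$.

\emph{(b)} With probability $1-\tO(\rho)$ we have $Z_{N,w}=Y_w$ for all $w\in W_T$.
\end{prp}

\begin{proof}
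Choose the representative $w$ to begin at the start of a run, and let $k=|w|$. Extend $(x,w)$ in both directions, repeating the word periodically. Let $B$ be the event that $v_i=v_j$ for some $-k<i<j\leq k$ such that $j-i<k$ and $\{i,j\}$ modulo $k$ is not inner.

Take such a pair with $j-i$ minimal. Then the corners at positions strictly between $i$ and $j$ are distinct. Otherwise, moving two equal corners backwards as in (R1) would produce a closer pair that is not inner. There are at most $4\beta(w)$ pairs $(i,j)$, and $x\mapsto x_i$ is a bijection for every $G$. Averaging over $x$, Lemma \ref{lem_return} gives
\begin{equation}\label{eq_B}
\PP[B]=O(\beta(w)/N).
\end{equation}

(a) Expose $e_1,\dots,e_{k-1}$. Call the result good if there are fewer than $r_0$ collisions and only inner pairs among $1,\dots,k$ visit the same vertex. In that case $x_1$ and $y_k$ are distinct and unmatched. The walk is closed and regular exactly when the result is good and $y_k$ is matched with $x_1$. By \eqref{eq_root},
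\[
\lambda'_w=\lambda_w\,\PP[\text{good}]\,(1+O(k/N)).
\]
Now use \eqref{eq_B} and \eqref{eq_coll}. The walk is a circuit if the exposure had no collision, which gives the second claim.

(b) By \eqref{eq_coll} and Proposition \ref{prp_cusp}, we may assume that all closed walks with type in $W_T$ have rank at most $r_0$, and that the cusp length is at least $T$. We bound the expected number of remaining primitive walks $F$ of type $w$ that are not regular by $\tO(\beta(w)/N)$. Lemma \ref{lem_words} then finishes the proof.

For walks that traverse some edge exactly once, the bound follows from Lemma \ref{lem_close} and \eqref{eq_B}. So suppose that $F$ traverses each of its edges at least twice. As $F$ is primitive, its rank is at least $2$.

First, no run of $F$ uses a corner twice. Otherwise, after reversing $F$ if necessary, its word is $L^aX$ as in \eqref{eq_trace}, and the run follows a face of length $d<a$. Then $dr<ar\leq T$. The deck transformation $L^aX$ maps $\{\operatorname{Im}z>d/T\}$ to a disc of diameter $T/(dr^2)>d/T$. This contradicts the bound on the cusp length.

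Let $a$ be the length of a longest run. At most $6r_0$ of its corners lie at vertices of degree $3$. Each of the others is used again, necessarily by another run. Hence $k-a\geq\max(1,a-6r_0)$, so $k=O(k-a)$. Since also $k\lesssim a$, we get
\[
k^2\lesssim a(k-a)\leq\beta(w)\lesssim T .
\]
By \eqref{eq_coll}, the expected number of such $F$ of rank at least $3$ is $O(k^6/N^2)\lesssim\beta(w)/N$.

It remains to treat rank $2$. Then the graph of $F$ consists of two vertices of degree $3$ and three segments. We claim that the first or last position of some run visits a vertex of degree $3$. This is clear if there are no other vertices. Otherwise some corner is used twice, and we follow the two passages in the same direction. They eventually separate, since $F$ is primitive and a closed walk without backtracking differs from its reverse. They separate at a vertex of degree $3$, where one of them changes its letter. This proves the claim.

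Start $F$ at that position, for which there are $O(\log T)$ choices in $w$. Up to relabelling, $F$ is then determined by the following data:
\begin{itemize}
\item the way the segments and the starting half-edge are arranged at the two vertices of degree $3$, for which there are $O(1)$ choices;
\item the lengths $l_1,l_2,l_3$ of the segments.
\end{itemize}
Indeed, the word then dictates the route and the cyclic orders at all other vertices. We have $\sum m_il_i=k$, where $m_i\geq1$ is the number of traversals of segment $i$. As no run repeats a corner, $m_i=O(\log T)$. So there are $\tO(k^2)$ possibilities. Each has one more edge than it has vertices, and so has $O(1/N)$ copies in $G$ on average. The total is $\tO(k^2/N)=\tO(\beta(w)/N)$.
\end{proof}

\subsection{Regular walks in the presence of a subgraph}

\begin{lem}\label{lem_new}
Let $H$ have $O(T)$ edges and bounded rank, and let $u$ be a word with type in $W_T$. For every half-edge $x$,
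\[
\PP[(x,u)\text{ is a regular closed walk not contained in }H\mid H]\lesssim1/N .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem_close}, we may assume that each edge of the walk outside $H$ is traversed twice. By (R1), both ends of such an edge have degree $3$ in the graph of the walk. So there are at most $3r_0$ fresh edges. Two collisions among the first $3r_0$ fresh edges have probability $O(T^2/N^2)=O(1/N)$.

The last fresh edge must be a collision, and we may assume that it is the only one. If there is an earlier fresh edge, the first one leads to a new vertex. This vertex must have degree $3$, so the collision has to end there. This has probability $O(1/N)$.

We are left with a single fresh edge $\{y,y'\}$, traversed from $y$ to $y'$ as $e_i$ and back as $e_j$, with $i<j$. Following $u$ forwards and backwards from $x$ inside $H$ determines $y$, $i$ and $j$. It suffices to show that there are $\tO(1)$ possibilities for $y'$.

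Positions $i+1$ and $j$ visit the vertex of $y'$. They therefore form an inner pair, say with letter $L$. Omitting the fresh edge gives a closed walk in $H$ that starts at $\sigma^{-1}y'$ and has the word $Ru_{i+2}\cdots u_{j-1}$. It traverses no edge twice in the same direction, so by (R3) there are $O(1)$ such closed walks. The word has $O(\log T)$ runs, and it either has one letter or has its initial $R$ as a run by itself. So each of these walks can be started in $O(\log T)$ ways to read this word.
\end{proof}

\section{Conditioning on a subgraph}\label{sec_cond}

Fix $K\leq2T$ and put
\[
W=\{w\in W_T:|w|\leq K\},\qquad\kappa=K/N .
\]
In this section, regular walks are understood to have type in $W$. By (R2) we may identify them with partial gluings. A partial gluing has \emph{complexity at most $c$} if it has at most $cK$ edges and rank at most $c$.

Let $Y(H)\in\mathbb N^W$ count the regular walks contained in $H$ by type. Let $\mu$ be the law of $Y(G)$, and let $\mu_H$ be the law of $Y(G)-Y(H)$ given $H\subset G$.

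We identify a signed measure $\nu$ on $\mathbb Z^W$ with the series $\sum_z\nu(z)s^z$ in variables $(s_w)_{w\in W}$. Multiplication by $s_w$ is thus translation by the unit vector $\mathbf e_w$. The norm $\|\cdot\|$ is the sum of the absolute values of the coefficients, and error terms for measures refer to this norm.

\subsection{Two bounds}

Let $D$ be a set of at most two half-edges. Let $\cA=\cA(J,D)$ be the set of regular walks in $G$ that use a half-edge of $D$ and are not contained in $J$. Let $\cA_v$ consist of those of type $v$.

\begin{lem}\label{lem_A}
Let $J$ have bounded complexity.

\emph{(a)} We have $\EE[|\cA_v|\mid J]\lesssim|v|/N$, and hence $\EE[|\cA|\mid J]\lesssim\rho$.

\emph{(b)} For every $A$ there is a constant $c$ such that, with conditional probability $1-O(N^{-A})$, we have $|\cA|\leq c$ and $J\cup\bigcup\cA$ has complexity at most $c$.
\end{lem}

\begin{proof}
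Every member of $\cA_v$ can be written as $(x,u)$ with $x\in D$ and $u\in[v]$. So (a) follows from Lemmas \ref{lem_new} and \ref{lem_words}. This also shows that $|\cA|=O(N)$ always.

For (b), fix $j\geq(A+1)/\varepsilon$. There are $O(N^j)$ choices of at most $j$ pairs $(x,u)$. By \eqref{eq_coll} there is $c'$ such that, outside an event of probability $O(N^{-A})$, the union of $J$ with any $j$ members of $\cA$ has complexity at most $c'$.

Consider sequences $F_1,\dots,F_j$ in $\cA$ such that, for each $i$, the union $J\cup F_1\cup\dots\cup F_{i-1}$ has complexity at most $c'$ and does not contain $F_i$. Applying (a) $j$ times, the expected number of these is $\tO(\rho^j)=O(N^{-A})$. If neither exception occurs, then $J$ together with fewer than $j$ members of $\cA$ covers all of $\cA$. Now apply (R3).
\end{proof}

\begin{lem}\label{lem_moment}
For every $A$ there is $\tau\lesssim1$ such that $\EE[Y_v\mathbf 1_{Y_v>\tau}]\leq N^{-A}$ for all $v\in W$.
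\end{lem}

\begin{proof}
It suffices to show $\EE[Y_v^p]\lesssim1$ for each fixed $p$. This moment counts $p$-tuples of regular walks of type $v$. Tuples whose union has rank above $c$ contribute $O(n^p\rho^c)$, which is $O(1)$ for a suitable constant $c$. We choose the other tuples one walk at a time. By (R3), boundedly many walks lie in the union of those already chosen. By Lemma \ref{lem_new}, summed over $x$, the conditional expected number of other walks is $\tO(1)$.
\end{proof}

\subsection{Iterated switching}

\begin{dff}
A polynomial $\Theta$ is \emph{thin} if $\Theta=\sum_{v\in W}(1-s_v)P_v$, where the $P_v$ are polynomials of bounded degree with
\[
\max_v\|P_v\|\lesssim\kappa\quad\text{and}\quad\sum_v\|P_v\|\lesssim\rho .
\]
\end{dff}

Averages and bounded sums of thin polynomials are thin. So is the product of a thin polynomial with a polynomial of bounded degree and norm $\tO(1)$. We will also use that, for $a\in\mathbb N^W$, telescoping gives
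\begin{equation}\label{eq_tel}
1-s^a=\sum_v(1-s_v)Q_v\quad\text{with}\quad\|Q_v\|=a_v,\quad\deg Q_v<\textstyle\sum_wa_w.
\end{equation}

\begin{prp}\label{prp_expand}
Fix $j\geq0$. For every $H$ of bounded complexity there is a thin polynomial $\Theta_H$ such that
\[
\mu_H=(1+\Theta_H)\mu+\tO(\rho^j).
\]
\end{prp}

\begin{proof}
We use induction on $j$, for all complexity bounds simultaneously. For $j=0$ take $\Theta_H=0$. Assume the statement for $j$. Write $\nu\approx\nu'$ if $\nu-\nu'=\Theta\mu+\tO(\rho^{j+1})$ with $\Theta$ thin. We must show $\mu_H\approx\mu$. The induction hypothesis implies
\begin{equation}\label{eq_subst}
\sum_i(1-s_{v_i})Q_i\,\mu_{J_i}\approx0
\end{equation}
whenever the $J_i$ have bounded complexity, the $Q_i$ have bounded degree, $\sum_i\|Q_i\|\lesssim\rho$, and $\sum_{i:v_i=v}\|Q_i\|\lesssim\kappa$ for each $v$. Put $A=j+1$, so that $N^{-A}\leq\rho^{j+1}$.

\emph{Step 1: forgetting the walks through two half-edges.} Let $J$ have bounded complexity. Let $\nu_{J,D}$ be the law, given $J\subset G$, of the vector counting the regular walks that avoid $D$ and are not contained in $J$. We claim that $\nu_{J,D}\approx\mu_J$.

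Write $s_F$ for the variable of the type of $F$. Then
\[
\nu_{J,D}=\EE\Bigl[s^{Y(G)-Y(J)}\prod_{F\in\cA}s_F^{-1}\Bigm|J\Bigr],\qquad
\prod_{F\in\cA}s_F^{-1}=\sum_{S\subset\cA}\prod_{F\in S}(s_F^{-1}-1).
\]
Take $c$ from Lemma \ref{lem_A}(b). In the last sum, keep only those $S$ for which $|S|\leq c$ and $J_S=J\cup\bigcup S$ has complexity at most $c$. This changes nothing outside an event of probability $O(N^{-A})$. On that event, the change has norm $O((1+|\cA|)^c)$. Use Lemma \ref{lem_A}(b) again, with exponent $A+c$, together with $|\cA|=O(N)$. It shows that the expected change is $O(N^{-A})$. Therefore
\[
\nu_{J,D}=\mu_J+\sum_{S\neq\emptyset}\PP[J_S\subset G\mid J]\;s^{Y(J_S)-Y(J)}\prod_{F\in S}(s_F^{-1}-1)\;\mu_{J_S}+O(N^{-A}).
\]
Here $S$ runs over the possible sets that we kept.

Every $F\in S$ is counted in $Y(J_S)-Y(J)$. So the polynomial in the term of $S$ is a monomial of bounded degree times $\prod_{F\in S}(1-s_F)$. Single out one member of each $S$. The sets whose chosen member has type $v$ have total weight at most
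\[
\EE\bigl[|\cA_v|(1+|\cA|)^{c}\bigm|J\bigr]\lesssim|v|/N,
\]
by both parts of Lemma \ref{lem_A}. The claim now follows from \eqref{eq_subst} and Lemma \ref{lem_words}.

\emph{Step 2: deleting an edge.} Let $H=H_0\cup\{\{x,y\}\}$ with $\{x,y\}\notin H_0$. Take $G_0$ uniform among the gluings containing $H_0$, and let $x'$ and $y'$ be the partners of $x$ and $y$. If $x'=y$, put $G_1=G_0$. Otherwise obtain $G_1$ by replacing $\{x,x'\},\{y,y'\}$ with $\{x,y\},\{x',y'\}$.

The map $G_0\mapsto(G_1,x')$ is a bijection onto the pairs in which $G_1\supset H$ and $x'\neq x$ is unmatched in $H_0$. So $G_1$ is uniform and independent of $x'$. The walks in $G_0$ that avoid $\{x,y\}$ are exactly the walks in $G_1$ that avoid $\{x,x'\}$. Such a walk lies in $H$ if and only if it lies in $H_0$. Hence $\nu_{H_0,\{x,y\}}$ is the average over $x'$ of $\nu_{H,\{x,x'\}}$.

By Step 1, $\mu_H\approx\mu_{H_0}$. After boundedly many deletions, we may assume that $H$ is a forest.

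\emph{Step 3: forests.} Choose a half-edge in each component of $H$, and send these to independent uniform half-edges. Extend this to the map $H\to G$ that respects $\sigma$ and edges, and let $H'$ be its image. Given the map, $G$ is uniform among the gluings containing $H'$. So $\mu=\EE[s^{Y(H')}\mu_{H'}]$, and
\begin{equation}\label{eq_forest}
\mu_H-\mu=\EE[\mu_H-\mu_{H'}]+\EE\bigl[(1-s^{Y(H')})\mu_{H'}\bigr].
\end{equation}
If the map is injective on vertices, then $H'$ is a relabelled copy of $H$, so $\mu_{H'}=\mu_H$ and $Y(H')=0$. Injectivity fails with probability $O(K^2/N)=O(\rho)$. By \eqref{eq_coll}, we may discard at a cost $O(N^{-A})$ the event that the complexity of $H'$ exceeds a suitable constant.

By the induction hypothesis, the first term of \eqref{eq_forest} is now $\approx0$. For the second, note that given $G$ the image of each half-edge of $H$ is uniform. So a given edge of $G$ lies in $H'$ with probability $O(\kappa)$, and $\EE[Y_v(H')]=O(\kappa\lambda'_v)=O(\kappa)$. Also $\sum_vY_v(H')$ is bounded, and is nonzero with probability $O(\rho)$. Now apply \eqref{eq_tel} and \eqref{eq_subst}.
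\end{proof}

For $w\in W$ define the probability measure
\[
\mu^w(z)=\frac{(z_w+1)\,\mu(z+\mathbf e_w)}{\lambda'_w}.
\]
If the coordinates were independent and Poisson, it would equal $\mu$.

\begin{prp}\label{prp_stein}
For every fixed $A$ and every $w\in W$ there is a thin polynomial $\Theta_w$ with $\mu^w=(1+\Theta_w)\mu+O(N^{-A})$.
\end{prp}

\begin{proof}
Choose a regular walk $F$ of type $w$ with probability $\PP[F\subset G]/\lambda'_w$, and put $a=Y(F)-\mathbf e_w$. Then
\[
\mu^w=\EE[s^a\mu_F]=\EE[\mu_F]-\EE[(1-s^a)\mu_F].
\]
The sum $\sum_va_v$ is bounded by (R3). It vanishes if $F$ is a circuit, so its mean is $O(\rho)$ by Proposition \ref{prp_reg}(a).

Next, $\lambda'_w\EE[a_v]$ is the expected number of pairs $F'\subsetneq F$ of regular walks in $G$ with types $v$ and $w$. Condition on $F'$ and let $D$ consist of one of its half-edges. Lemma \ref{lem_A}(a) bounds this number by $\tO(\lambda'_v\kappa)$. As $1\lesssim\lambda'_w$, we get $\EE[a_v]\lesssim\kappa$. The result follows from \eqref{eq_tel} and Proposition \ref{prp_expand} with $j\geq(A+1)/\varepsilon$.
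\end{proof}

\section{The length spectrum}\label{sec_spec}

\subsection{A bound in Hellinger distance}

We keep the notation of Section \ref{sec_cond}.

\begin{prp}\label{prp_hell}
For every $w\in W$ we have $\sum_z\bigl(\sqrt{\mu^w(z)}-\sqrt{\mu(z)}\bigr)^2\lesssim\rho\kappa$.
\end{prp}

\begin{proof}
Call a function $g$ on $\mathbb Z^W$ \emph{local of size $b$} if it is a finite sum $\sum_if_i$, where each $f_i$ depends on boundedly many coordinates and $\sum_i\sup|f_i|\lesssim b$. Translates of local functions are local of the same size. Under products, sizes multiply. We write $g\cdot\mu$ for the measure with density $g$ with respect to $\mu$.

We claim that for every $j$, and every monomial $s^a$ of bounded degree, there is a local function $g_a$ of size $1$ with
\begin{equation}\label{eq_local}
s^a\mu=g_a\cdot\mu+\tO(\rho^j).
\end{equation}
This is trivial for $j=0$. Assume it for $j$. By definition $s_v\mu^v=(z_v/\lambda'_v)\cdot\mu$. So Proposition \ref{prp_stein} and Lemma \ref{lem_moment} give
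\[
s_v\mu=\frac{z_v\mathbf 1_{0\leq z_v\leq\tau}}{\lambda'_v}\cdot\mu-s_v\Theta_v\mu+\tO(\rho^{j+1}).
\]
Apply the induction hypothesis to the monomials of $s_v\Theta_v$, which has norm $\tO(\rho)$. This proves \eqref{eq_local} for $j+1$ and $s^a=s_v$. The general case follows one variable at a time, from $s_v(g\cdot\mu)=g(\,\cdot-\mathbf e_v)\cdot(s_v\mu)$.

Now take $\Theta_w=\sum_v(1-s_v)P_v$ from Proposition \ref{prp_stein} with $A=3$. By \eqref{eq_local} there is a local function $g=\sum_if_i$ of size $\rho$ with $\Theta_w\mu=g\cdot\mu+O(N^{-3})$. In particular $|g|\leq1/2$. We integrate $g$ against both sides:
\[
\int g^2\,d\mu=\sum_{v\in W}\int\bigl(g(z)-g(z+\mathbf e_v)\bigr)\,d(P_v\mu)(z)+O(N^{-3}).
\]
A function $f_i$ contributes only for the boundedly many $v$ on which it depends. Hence
\[
\int g^2\,d\mu\lesssim\max_v\|P_v\|\sum_i\sup|f_i|+N^{-3}\lesssim\kappa\rho .
\]
Finally $\mu^w=(1+g)\cdot\mu+O(N^{-3})$. The inequalities $(\sqrt a-\sqrt b)^2\leq|a-b|$ and $(\sqrt{1+g}-1)^2\leq g^2$ finish the proof.
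\end{proof}

\subsection{Below the threshold}

We use the Poincar\'e inequality for the Poisson law \cite{Kla}, which extends to products by tensorization. It says that if $\pi$ is a finite product of Poisson laws with means $\lambda'_w$, and $\phi\in L^2(\pi)$, then
\begin{equation}\label{eq_poinc}
\operatorname{Var}_\pi(\phi)\leq\sum_w\lambda'_w\,\EE_\pi\bigl[(\phi(z+\mathbf e_w)-\phi(z))^2\bigr].
\end{equation}

\begin{proof}[Proof of the first part of Theorem B]
Take $\varepsilon=\min(\delta,1/2)$ and $T=2\cosh(\Lambda/2)$, so that $T^2\leq4e^\Lambda$. The statement is trivial unless $3\leq T\leq N^{(1-\varepsilon)/2}$. In that range we show that the distance is $\tO(\rho)$.

We add the types in order of their number of letters. Let $K\leq2T$ be a power of $2$, and let $V=\{w\in W_T:K/2<|w|\leq K\}$. By Lemma \ref{lem_words}, $|V|\kappa\lesssim\rho$. Let $\mu'$ be the marginal of $\mu$ on $W\setminus V$, and let $\pi$ be the product of Poisson laws with means $(\lambda'_w)_{w\in V}$. Let $f$ be the density of $\mu$ with respect to $\mu'\otimes\pi$.

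Fix the coordinates outside $V$. Then $\EE_\pi[f]=1$, and Cauchy--Schwarz gives
\[
\dtv(f\cdot\pi,\pi)^2\leq1-\bigl(\EE_\pi\sqrt f\,\bigr)^2=\operatorname{Var}_\pi(\sqrt f\,).
\]
For $w\in V$ we have $(\mu'\otimes\pi)(z)f(z+\mathbf e_w)=\mu^w(z)$. Apply \eqref{eq_poinc} and average over $\mu'$. By Proposition \ref{prp_hell},
\[
\dtv(\mu,\mu'\otimes\pi)^2\leq\sum_{w\in V}\lambda'_w\sum_z\bigl(\sqrt{\mu^w(z)}-\sqrt{\mu(z)}\bigr)^2\lesssim|V|\rho\kappa\lesssim\rho^2 .
\]

There are $O(\log N)$ values of $K$. So $(Y_w)_{w\in W_T}$ is within distance $\tO(\rho)$ of independent Poisson variables with means $\lambda'_w$. Changing the means to $\lambda_w$ costs at most $\sum_w|\lambda'_w-\lambda_w|\lesssim\rho$, by Proposition \ref{prp_reg}(a) and Lemma \ref{lem_words}. Changing $Y_w$ to $Z_{N,w}$ costs $\tO(\rho)$, by Proposition \ref{prp_reg}(b).
\end{proof}

\subsection{Above the threshold}

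Put $M(\Lambda)=\sum_{\ell(w)\leq\Lambda}\lambda_w$, where the sum is over types. Primitive cyclic words containing both letters correspond to primitive hyperbolic conjugacy classes in $\mathrm{PSL}_2(\mathbb Z)$. Each of them contributes $1/2$ to this sum. By the prime geodesic theorem \cite{Sar}, the number of these classes with translation length at most $\Lambda$ is asymptotic to $e^\Lambda/\Lambda$. Thus
\begin{equation}\label{eq_pgt}
M(\Lambda)\geq(1+o(1))\frac{e^\Lambda}{2\Lambda}\qquad(\Lambda\to\infty).
\end{equation}

\begin{proof}[Proof of the second part of Theorem B]
Since all $\lambda_w\leq1$, the vector $\mathbf Z_\Lambda$ takes each value with probability at most $e^{-M(\Lambda)}$. The vector $\mathbf Z_{N,\Lambda}$ takes at most $(6N)^{3N}$ values, because this bounds the number of gluings. So
\[
1-\dtv(\mathbf Z_{N,\Lambda},\mathbf Z_\Lambda)\leq\exp\bigl(3N\log(6N)-M(\Lambda)\bigr).
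\]
For $\Lambda\geq\log N+2\log\log N+2$ we have $M(\Lambda)\geq(e^2/2+o(1))N\log N$, and $e^2/2>3$.
\end{proof}

\section{The systole}\label{sec_sys}

We disregard components of genus less than $2$. Then $\sys_C$ is the length of a shortest closed geodesic on $S_C$. Following \cite{Pet}, $\sys_O$ is the length of a shortest closed geodesic on $S_O$ that is not contractible in $S_C$. Both are $0$ if no component remains. By the Schwarz lemma, $\sys_C\leq\sys_O$.

\subsection{An upper bound}

\begin{lem}\label{lem_crude}
We always have $\sys_O=O(N)$. With probability $1-O(N^{-3})$ there are at most $N/2$ cusps, and in that case $\sys_O=O(\log N)$.
\end{lem}

\begin{proof}
A circuit with $k$ edges is homotopic to a curve of length $O(k)$. Every component of positive genus contains a non-contractible circuit, and this gives the first claim.

If there are more than $N/2$ faces, then at least $N/4$ of them have length at most $24$. Three independent uniform half-edges then all lie on such faces with probability bounded below. But each of the three explorations must have a collision or start at a vertex already seen. This has probability $O(N^{-3})$.

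Suppose there are at most $N/2$ cusps. By Euler's formula, the genera of the components satisfy $\sum(2g_i-2)\geq N/2$. In each component with $g_i\geq2$, delete the edges dual to a spanning tree of the triangulation. What remains is a graph of rank $2g_i$ whose complement is a disc, so all its circuits are non-separating. Together these graphs have at most $2N$ vertices, and at least $N/2$ more edges than vertices. Their average degree is at least $5/2$, so they contain a circuit with $O(\log N)$ edges.
\end{proof}

\subsection{The rate of convergence}

\begin{proof}[Proof of the first part of Theorem A]
Let $\ell_N$ be the length of a shortest closed geodesic on $S_O$, with no further condition. Put $\ell_\infty=\min\{\ell(w):Z_w>0\}$ and $\Lambda_0=2\log\log N$. We have $\PP[\ell_\infty>\Lambda]=e^{-M(\Lambda)}$. So by \eqref{eq_pgt}, both $\PP[\ell_\infty>\Lambda_0]$ and $\EE[(\ell_\infty-\Lambda_0)^+]$ are $O(1/N)$. Theorem B then gives
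\[
\PP[\ell_N>\Lambda_0]\lesssim1/N\quad\text{and}\quad\EE[\min(\ell_N,\Lambda_0)]=\mathfrak m+\tO(1/N).
\]

Let $h_*\geq1$ be the minimum of the cusp length and $N^{(1-\varepsilon)/2}$. Proposition \ref{prp_cusp}, summed over dyadic ranges, gives $\EE[h_*^{-2}]\lesssim N^{-1+\varepsilon}$. It also shows that the event
\[
\mathcal E=\{\ell_N\leq\Lambda_0\text{ and }h_*\geq h_0e^{\Lambda_0}\}
\]
has probability $1-\tO(1/N)$.

On $\mathcal E$, apply Proposition \ref{prp_compare} with $\Lambda=2\Lambda_0$ and $h=h_*e^{-\Lambda_0}$. We obtain $\sys_O=\ell_N$ and $0\leq\ell_N-\sys_C\lesssim h_*^{-2}$. By Lemma \ref{lem_crude}, the complement of $\mathcal E$ contributes $\tO(1/N)$ to both expectations. So both equal $\mathfrak m+\tO(N^{-1+\varepsilon})$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{proof}[Proof of the second part of Theorem A]
Let $H$ consist of a circuit of type $LR$ and a vertex with a loop, joined by a path of two edges. It has four vertices, five edges and two unmatched half-edges. The expected number of copies of $H$ in $G$ is of order $1/N$. The union of two distinct copies has at least two more edges than vertices, so the expected number of pairs of copies is $O(N^{-2})$.

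Condition on a copy. With probability $1-o(1)$, its unmatched half-edges are joined to two different outside vertices. The rest of the graph is then a configuration model with two vertices of degree $2$ and all others of degree $3$. Such a graph is connected with probability $1-o(1)$ \cite{FH}. In that case $G$ is connected. The circuit is then non-separating on $S_C$, because the two edges leaving it lie on opposite sides and are joined in its complement.

By the second Bonferroni inequality and Lemma \ref{lem_crude}, there is an event of probability at least a constant times $1/N$ on which such a copy exists and the genus is at least $2$. On this event $\sys_O=\ell(LR)$, since no closed geodesic on $S_O$ is shorter.

The loop surrounds a cusp of width $1$. The covering $\mathbb H^2/\langle z\mapsto z+1\rangle\to S_O$ belonging to this cusp extends to a holomorphic map from the disc to $S_C$. By the Schwarz lemma, the pulled back metrics satisfy $g_C\leq(t/\sinh t)^2g_O$, where $t=2\pi\operatorname{Im}z$. One period of the geodesic of type $LR$ lifts to an arc on which $t$ is bounded below by a positive absolute constant. So on this event $\sys_O-\sys_C$ is bounded below by a positive absolute constant. As $\sys_C\leq\sys_O$ always, the result follows.
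\end{proof}

\end{document}
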